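\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The mass formula of a Shimura curve in char $p$]{A short proof of
the mass formula for the good reduction of a quaternionic Shimura curve}
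\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Sheng, Zhang and Zuo on
the good reduction of a quaternionic Shimura curve of PEL type: the Higgs
subbundles of uniformizing type have maximal Higgs field, and the Newton
polygon jumps at exactly $(p^d-1)(g-1)$ points. We deduce the maximality
from the rigidity of abelian schemes, and the count from the position of
two line subbundles in one bundle of rank two. The proof uses neither the
deformation theory of $p$-divisible groups nor nonabelian Hodge theory,
and it does not need the hypothesis $p\geq 2g$. The stability properties
of the Higgs subbundles follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $n$, and $D$ a quaternion
division algebra over $F$ with a single split real place $\tau$. Deligne
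\cite{De} attaches to $D$ and an auxiliary CM field $K$ a Shimura curve of
PEL type. We consider a connected component $\calM_0$, of genus $g$, of its
good reduction at a prime $\frakp\mid p$ of local degree $d$, and the Higgs
bundle $(E,\theta)$ of the universal abelian scheme over $\calM_0$. Our aim
is a short proof of the main result of Sheng, Zhang and Zuo
\cite[Theorems 1.1 and 1.2]{SZZ}. Its first half describes the Higgs
bundle. The notation is explained at the end of this section and in
\S\ref{curve}.

\begin{theorem}[Propositions \ref{decomposition} and \ref{maximal}]\label{thm1}
There is a decomposition into Higgs subbundles of rank two
$$
(E,\theta)=\bigoplus_{\chi\in\Phi\sqcup\bar\Phi}(E_\chi,\theta_\chi),
$$
in which $\calO_{LK}$ acts on $E_\chi$ through $\chi \bmod p$. If
$\chi|_F=\tau$, the Higgs field is maximal, that is,
$\theta_\chi:E^{1,0}_\chi\to E^{0,1}_\chi\otimes\Omega_{\calM_0}$ is an
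isomorphism of line bundles. Otherwise $\theta_\chi=0$.
\end{theorem}

As in \cite{SZZ}, the two kinds of summands are said to be of
\emph{uniformizing} and of \emph{unitary type}. In that paper maximality is
proved for $p\geq 2g$, from its characteristic zero counterpart and a
semistability theorem of Ogus and Vologodsky, and the bound is expected to
be unnecessary. Elsewhere such Kodaira--Spencer isomorphisms are usually
obtained by classifying the deformations of a $p$-divisible group (see for
example \cite[\S4]{YZ}). Here no classification is needed. Since $\calM_0$
is a smooth curve, $\theta_\chi$ is a map of line bundles, and one only has
to exclude a zero. At a zero the abelian scheme would be constant to first
order, and by rigidity so would its PEL structure.

The second half is the mass formula. We write $m\times s$ for the slope $s$
with multiplicity $m$.

\begin{theorem}[Proposition \ref{slopes} and Theorem \ref{mass}]\label{thm2}
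Exactly two Newton polygons occur on $\calM_0(\bbF)$, namely
\begin{align*}
P_{\rm gen}:&\quad (4n-2d)\times 0,\ \ 2d\times\tfrac1d,\ \
 2d\times(1-\tfrac1d),\ \ (4n-2d)\times 1,\\
P_{\rm sp}:&\quad 4(n-d)\times 0,\ \ 4d\times\tfrac1{2d},\ \
 4d\times(1-\tfrac1{2d}),\ \ 4(n-d)\times 1.
\end{align*}
The locus $\calS$ where the polygon is $P_{\rm sp}$ is finite. Taken with
its reduced structure, it satisfies
$$
\calS=\tfrac12(1-p^d)\,c_1(\calM_0)
$$
in the Chow ring of $\calM_0$. In particular $|\calS|=(p^d-1)(g-1)$.
\end{theorem}

We prove the identity $2\calS=(1-p^d)c_1(\calM_0)$ with integral
coefficients; the integral meaning of the factor $\frac12$ is treated in
Remark \ref{half}.

The locus $\calS$ is the zero set of a Hasse invariant, and the point is
that its zeros are simple. In \cite{SZZ} this is a computation with the
display of the universal deformation, and the existence of both polygons is
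taken from Honda--Tate theory. The closest other work is that of Kassaei,
who proves the Kodaira--Spencer isomorphism and the simplicity of the zeros
for Carayol's curves \cite[Propositions 4.1 and 4.3]{Kas}. Tian and Xiao
\cite[\S4]{TX} treat partial Hasse invariants in any dimension by
Grothendieck--Messing theory. For Mumford families and $p\geq5$, Sheng and
Zuo \cite{SZ} obtain the mass formula from $p$-adic Hodge theory and
displays. Krishnamoorthy and Sheng \cite{KS} describe the jumping locus by
means of the inverse Cartier transform and the ``one clump theorem''.

We use instead that the values of Frobenius are horizontal. One
differentiation then shows that, at a zero, the derivative of the Hasse
invariant is a nonzero multiple of the Higgs field. This idea is Igusa's
\cite{Ig}, in the form given to it by Katz \cite{Ka2}; see \cite{DS} and
\cite{dSG} for its use on Hilbert and unitary Shimura varieties. The
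rigidity argument is also classical: it is the reason why a PEL moduli
space is unramified over the Siegel moduli stack. Our contribution is the
observation that these two arguments, together with the conjugate
filtration, suffice for the whole theorem at every prime of good reduction
considered in \cite{SZZ}.

The same tools give \cite[Theorem 1.4]{SZZ} and the assertion on
Harder--Narasimhan filtrations in \cite[Theorem 1.5]{SZZ}, again without a
bound on $p$. The description of the Cartier transform in the latter
theorem is neither used nor reproved here.

\begin{theorem}[Propositions \ref{semistable} and \ref{unstable}]\label{thm3}
Every $(E_\chi,\theta_\chi)$ is Higgs semistable of degree zero. If $\chi$
does not lie over $\frakp$, then $E_\chi$ is \'etale trivializable. If
$\chi$ lies over $\frakp$ and is of unitary type, let $m$ be the least
positive integer such that $\sigma^m\chi$ is of uniformizing type. Then
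$E_\chi^{(p^k)}$ is stable for $0\leq k<m$, while $E_\chi^{(p^m)}$ has
Harder--Narasimhan slopes $g-1$ and $1-g$.
\end{theorem}

Section \ref{curve} fixes the setting and lists the general facts that we
quote. The slopes are computed in \S\ref{local}, Theorem \ref{thm1} is
proved in \S\ref{higgs}, and Theorem \ref{thm2} in \S\ref{jump}. Stability
is the subject of \S\ref{stability}.

\medskip
\noindent{\bf Notations and Conventions.}
\begin{itemize}
\item[(i)] $\bbF$ is an algebraic closure of $\bbF_p$, $W=W(\bbF)$, and
$\sigma$ is the Frobenius automorphism of either ring. The pull-back of a
bundle $V$ by the $k$-th power of the absolute Frobenius is $V^{(p^k)}$.
For $k\geq1$ it carries the canonical connection.
\item[(ii)] The prime $p$ is unramified in $F$. We fix an embedding
$\bar\bbQ\to\bar\bbQ_p$, and $\frakp$ is the prime of $F$ induced by
$\tau$. We put $d=[F_\frakp:\bbQ_p]$ and $q=p^d$.
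\item[(iii)] $K=F(\alpha)$, where $\bbQ(\alpha)$ is an imaginary quadratic
field in which $p$ splits. The field $L\subset D$ is a totally imaginary
quadratic extension of $F$ in which all primes over $p$ are inert.
\item[(iv)] $\Phi$ is the set of the $2n$ embeddings $LK\to\bar\bbQ$ which
fix $\alpha$, and $\bar\Phi$ is the set of their complex conjugates. For
$\chi\in\Phi\sqcup\bar\Phi$, the other embedding with the same restriction
to $K$ is $\chi^*$. We say that $\chi$ lies over $\frakp$ if $\chi|_F$
induces $\frakp$.
\end{itemize}

\section{The Shimura curve and the cohomology of its universal family}
\label{curve}

The setting is that of \cite[\S2]{SZZ}. The algebra $D$ is split at
$\frakp$, and $\calO_D$ is an order which contains $\calO_L$ and is maximal
at $\frakp$. Put $B=D\otimes_FK$ and
$$
\calO_{LK}=\calO_L\otimes_{\calO_F}\calO_K\ \subset\
\calO_B=\calO_D\otimes_{\calO_F}\calO_K .
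$$
As $p$ is unramified in $L$ and $K$, we have
$\calO_{LK}\otimes W=\prod_{\chi\in\Phi\sqcup\bar\Phi}W$. Every module $M$
over this ring is therefore the direct sum of its eigenspaces $M_\chi$. The
automorphism $\sigma$ permutes $\Phi$ and $\bar\Phi$ separately. Choose
$\phi_1\in\Phi$ with $\phi_1|_F=\tau$ and put $\phi_i=\sigma^{i-1}\phi_1$.
The elements of $\Phi$ over $\frakp$ are $\phi_1,\dots,\phi_{2d}$, and
$\phi_{d+1}=\phi_1^*$. The embeddings which extend $\tau$ are
$\phi_1,\phi_1^*,\bar\phi_1,\bar\phi_1^*$.

The standard module of $\calO_{D,\frakp}\cong M_2(\calO_{F_\frakp})$ is
free of rank one over $\calO_{L_\frakp}$. Hence
$\calO_{D,\frakp}\cong\End_{\calO_{F_\frakp}}(\calO_{L_\frakp})$, and the
Galois involution of $L_\frakp/F_\frakp$ defines an element
$\Pi\in\calO_{D,\frakp}\subset\calO_B\otimes\bbZ_p$. On a module over
$\calO_B\otimes W$ it gives mutually inverse isomorphisms between $M_\chi$
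and $M_{\chi^*}$, for every $\chi$ over $\frakp$.

For a small enough level prime to $p$, the moduli space has good reduction
\cite[Proposition 2.14 and Corollary 3.14]{Re}. Our $\calM_0$ is a
connected component of its fiber over $\bbF$, a smooth projective curve of
genus $g\geq2$. As in \cite{SZZ}, the level is so small that there is a
universal abelian scheme $f_0:\calX_0\to\calM_0$. It has relative dimension
$4n$, and by the definition of the moduli problem it is equipped with:
\begin{itemize}
\item[(a)] an action of $\calO_B$ such that
$(R^1f_{0*}\calO_{\calX_0})_\chi$ has rank one if $\chi|_F=\tau$, and
otherwise has rank two for $\chi\in\Phi$ and rank zero for
$\chi\in\bar\Phi$;
\item[(b)] a polarization of degree prime to $p$, taken up to scalars,
whose Rosati involution induces complex conjugation on $K$;
\item[(c)] a level structure prime to $p$.
\end{itemize}
Of universality we use only that a morphism $v:T\to\calM_0$ is determined
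by the isomorphism class of $v^*\calX_0$ with these structures.

Let $(\calH,\nabla)$ be the first de Rham bundle of $f_0$ with its
Gauss--Manin connection. Let $E^{1,0}=f_{0*}\Omega^1_{\calX_0/\calM_0}$ be
the Hodge subbundle and $E^{0,1}=\calH/E^{1,0}=R^1f_{0*}\calO_{\calX_0}$.
The Higgs field on $E=E^{1,0}\oplus E^{0,1}$ is the map
$\theta:E^{1,0}\to E^{0,1}\otimes\Omega_{\calM_0}$ induced by $\nabla$,
extended by zero. We quote four classical facts, none of which is special
to Shimura curves. In them $A$ is the fiber at a point $t\in\calM_0(\bbF)$,
and $T=\Spec\bbF[\epsilon]/(\epsilon^2)$.

\begin{itemize}
\item[(A)] \emph{Kodaira--Spencer class} \cite[1.4.1.7]{Ka1}. For a tangent
vector $v:T\to\calM_0$ at $t$, the map
$\theta(v):H^0(A,\Omega^1_A)\to H^1(A,\calO_A)$ is the cup product with the
class in $H^1(A,\mathcal T_A)$ of the deformation $v^*\calX_0$ of the
variety $A$.

\item[(B)] \emph{Rigidity} \cite[Corollaries 6.2 and 6.4]{MFK}. A morphism
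of abelian schemes over $T$ which preserves the zero sections is a
homomorphism. A homomorphism is determined by its closed fiber.

\item[(C)] \emph{Conjugate filtration} \cite[\S2.3]{Ka1}. Frobenius induces
a $p$-linear endomorphism $\calF$ of the sheaf $\calH$, with
$\calF(E^{1,0})=0$ and $\nabla\circ\calF=0$. Its linearization gives the
first map in a functorial and horizontal exact sequence
$$
0\to (E^{0,1})^{(p)}\to\calH\to (E^{1,0})^{(p)}\to0 .
$$

\item[(D)] \emph{Dieudonn\'e modules} \cite{Oda}, \cite[Ch.~V]{Dem}. The
contravariant Dieudonn\'e module $(\bbD,\calF)$ of $A$ is free of rank
$2\dim A$ over $W$. It satisfies $p\bbD\subset\calF\bbD$ and reduces modulo
$p$ to the fiber $(\calH_t,\calF)$. The characteristic polynomial on $\bbD$
of an endomorphism of $A$ has coefficients in $\bbZ$.
\end{itemize}

The ring $\calO_{LK}$ acts on $E_\chi^{(p)}$ through $\sigma\chi$. So (C)
splits into horizontal exact sequences
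\begin{equation}\label{conj}
0\to (E^{0,1}_\chi)^{(p)}\xrightarrow{\ \calF\ }\calH_{\sigma\chi}\to
(E^{1,0}_\chi)^{(p)}\to0 .
\end{equation}

\section{The slopes of the Dieudonn\'e modules}\label{local}

Fix $t\in\calM_0(\bbF)$, with Dieudonn\'e module $\bbD$. By the last
assertion of (D), the $4n$ embeddings of $LK$ occur in $\bbD$ with equal
multiplicities. Thus each $\bbD_\chi$ has rank two, and so does each
$\calH_\chi$. Put
$$
U=\Pi\calF^d .
$$
This is a $\sigma^d$-linear endomorphism of $\bbD_{\phi_1}$, and
$U^2=\calF^{2d}$ there.

We recall the basic properties of the slopes of an injective
$\sigma^d$-linear endomorphism of a free $W$-module of finite rank
\cite[\S1.3]{Ka3}. They are nonnegative, their sum is the length of the
cokernel, and their polygon has integral vertices. They are all positive if
and only if the endomorphism is nilpotent modulo $p$.

\begin{proposition}\label{slopes}
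The Newton polygon at $t$ is $P_{\rm sp}$ if $U$ is nilpotent on
$\bbD_{\phi_1}/p\bbD_{\phi_1}$, and it is $P_{\rm gen}$ otherwise.
\end{proposition}

\begin{proof}
The cokernel of $\calF:\bbD_\chi\to\bbD_{\sigma\chi}$ is killed by $p$, so
by \eqref{conj} its length is $\rank E^{1,0}_\chi$. For $\chi\in\Phi$,
condition (a) shows that this is $1$ if $\chi\in\{\phi_1,\phi_1^*\}$ and
$0$ otherwise. Hence the $\chi\in\Phi$ not over $\frakp$ contribute
$4(n-d)\times0$, and the cokernel of $U$ has length one. The slopes of $U$
are therefore $(\frac12,\frac12)$ if $U$ is nilpotent modulo $p$, and
$(0,1)$ if it is not.

The $2d$ modules $(\bbD_{\phi_i},\calF^{2d})$ are isogenous to each other
through $\calF$. Since $U^2=\calF^{2d}$, each slope $s$ of $U$ contributes
$2d\times\frac sd$ to the slopes of $\calF$. Finally, the polarization makes
$\bigoplus_{\chi\in\bar\Phi}\bbD_\chi$ dual to
$\bigoplus_{\chi\in\Phi}\bbD_\chi$, which replaces each slope $s$ by $1-s$.
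Adding up gives the two polygons.
\end{proof}

\section{The Higgs subbundles and the maximality of the Higgs field}
\label{higgs}

\begin{proposition}\label{decomposition}
The eigenbundles $E_\chi$ are Higgs subbundles of rank two with direct sum
$E$. If $\chi|_F=\tau$, then $E^{1,0}_\chi$ and $E^{0,1}_\chi$ are line
bundles. Otherwise one of them is zero, and $\theta_\chi=0$.
\end{proposition}

\begin{proof}
Endomorphisms of $\calX_0$ commute with $\nabla$ and preserve $E^{1,0}$, so
they commute with $\theta$. The ranks follow from $\rank\calH_\chi=2$ and
(a).
\end{proof}

\begin{proposition}\label{maximal}
If $\chi|_F=\tau$, then
$\theta_\chi:E^{1,0}_\chi\to E^{0,1}_\chi\otimes\Omega_{\calM_0}$ is an
isomorphism.
\end{proposition}

\begin{proof}
We first show that $\theta$ vanishes nowhere. Let $v:T\to\calM_0$ be a
tangent vector at $t$ with $\theta(v)=0$. The tangent bundle of $A$ is
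trivial, so the cup product identifies $H^1(A,\mathcal T_A)$ with
$\Hom(H^0(A,\Omega^1_A),H^1(A,\calO_A))$. By (A) there is an isomorphism of
$T$-schemes $v^*\calX_0\cong A\times T$ which is the identity on $A$. After
a translation it preserves the zero sections. By (B) it is then an
isomorphism of abelian schemes, compatible with the $\calO_B$-actions and
the polarizations. It also respects the level structures, because torsion
prime to $p$ is \'etale. So $v$ and the constant map to $t$ classify the
same object, and $v=0$.

Only the four components of $\theta$ with $\chi|_F=\tau$ can be nonzero, so
it remains to see that they have the same zeros. The element $\Pi$
identifies $\theta_\chi$ with $\theta_{\chi^*}$. The polarization gives a
perfect horizontal pairing on $\calH$ for which $E^{1,0}$ is its own
orthogonal. By (b) it puts $\calH_{\phi_1}\oplus\calH_{\phi_1^*}$ in duality
with $\calH_{\bar\phi_1}\oplus\calH_{\bar\phi_1^*}$. Differentiating
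$\langle x,y\rangle=0$ for sections $x,y$ of $E^{1,0}$ shows that
$\theta_{\bar\phi_1}\oplus\theta_{\bar\phi_1^*}$ is minus the transpose of
$\theta_{\phi_1}\oplus\theta_{\phi_1^*}$. Thus each of the four components
is a nowhere vanishing map of line bundles.
\end{proof}

\section{The jumping locus and the mass formula}\label{jump}

We now work with the single bundle $H=\calH_{\phi_1}$. Put
$\omega=E^{1,0}_{\phi_1}$ and $\lambda=E^{0,1}_{\phi_1}$, so that its Hodge
filtration reads
\begin{equation}\label{first}
0\to\omega\to H\to\lambda\to0 .
\end{equation}
The formula $U=\Pi\calF^d$ defines a $q$-linear endomorphism of $H$. By (C)
it satisfies $U(\omega)=0$ and $\nabla\circ U=0$.

\begin{lemma}\label{secondsequence}
The linearization of $U$ induces an exact sequence
\begin{equation}\label{second}
0\to\lambda^{q}\to H\to\omega^{q}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\chi=\phi_1$ the sequence \eqref{conj} is
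$0\to\lambda^p\to\calH_{\phi_2}\to\omega^p\to0$. Pull it back $d-1$ times
by Frobenius. For $2\leq i\leq d$ we have $E^{1,0}_{\phi_i}=0$, so $\calF$
induces $\calH_{\phi_i}^{(p)}\cong\calH_{\phi_{i+1}}$ by \eqref{conj}. Hence
$\Pi\calF^{d-1}$ identifies the middle term $\calH_{\phi_2}^{(p^{d-1})}$
with $H$.
\end{proof}

The \emph{Hasse invariant} is the composite $h:\lambda^q\to H\to\lambda$.

\begin{proposition}\label{simple}
The zeros of $h$ are exactly the points of $\calS$, and they are simple.
\end{proposition}

\begin{proof}
Near a point $t$ choose a basis $e_1,e_2$ of $H$ such that $e_1$ generates
$\omega$. Then
$$
U(e_1)=0,\qquad U(e_2)=ae_1+be_2 ,
$$
where $b$ is a local equation for $h$. So $U$ is nilpotent on the fiber
$H_t$ if and only if $b(t)=0$. By Proposition \ref{slopes} this is the first
assertion.

Suppose that $b(t)=0$. Then $a(t)\neq0$, because $\lambda^q$ is a subbundle
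of $H$ by \eqref{second}. Project the equation $\nabla(ae_1+be_2)=0$ to
$\lambda\otimes\Omega_{\calM_0}$. With a bar for the projection, we get
$$
a\,\theta(e_1)+\bar e_2\otimes\mathrm{d}b+b\,\overline{\nabla e_2}=0 .
$$
At $t$ the last term vanishes, and the first does not, by Proposition
\ref{maximal}. Hence $\mathrm{d}b$ is nonzero at $t$.
\end{proof}

\begin{theorem}\label{mass}
The set $\calS$ is finite, and in $CH^1(\calM_0)=\Pic(\calM_0)$ one has
$$
\calS=(1-q)\,c_1(\lambda),\qquad 2\calS=(1-q)\,c_1(\calM_0).
$$
Consequently $|\calS|=(q-1)(g-1)$, and both Newton polygons occur.
\end{theorem}

\begin{proof}
By Proposition \ref{simple}, $h$ is not identically zero and its divisor is
the reduced divisor $\calS$. Thus $\calO(\calS)\cong\lambda^{1-q}$. Taking
determinants in \eqref{first} and \eqref{second} gives
$\omega\otimes\lambda\cong\omega^q\otimes\lambda^q$, so that also
$\calO(\calS)\cong\omega^{q-1}$. By Proposition \ref{maximal},
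$$
\calO(2\calS)\cong(\omega\otimes\lambda^{-1})^{q-1}\cong
\Omega_{\calM_0}^{\otimes(q-1)} .
$$
Taking degrees gives $|\calS|$, which is positive since $g\geq2$.
\end{proof}

Theorems \ref{thm1} and \ref{thm2} are now proved.

\begin{remark}\label{half}
In \cite{SZZ} the class $\frac12c_1(\calM_0)$ is represented by
$c_1(\lambda)$. We have shown that $2c_1(\lambda)-c_1(\calM_0)=c_1(\det H)$
is killed by $q-1$, which justifies this with rational coefficients. It is
also true integrally once the level is small enough to trivialize the
$N$-torsion for some $N\geq3$.

To see this, consider the family over the complex Shimura curve. Its first
cohomology is a local system of rank two over $LK$. A monodromy
transformation commutes with $B$, so its determinant $u$ over $LK$ is a
reduced norm and lies in $\calO_K$. The polarization gives $u\bar u=1$, so
$u$ is a root of unity by Kronecker's theorem. The level structure gives
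$u\equiv1\bmod N$, so $u=1$. Hence $\det H$ is the reduction of a line
bundle which is trivial on the geometric generic fiber. By semicontinuity
it has a nonzero section, and being of degree zero it is trivial.
\end{remark}

\section{Stability of the Higgs subbundles under Frobenius pull-back}
\label{stability}

By \eqref{conj} we have $\deg E_{\sigma\chi}=p\deg E_\chi$. The orbits of
$\sigma$ are finite, so every $E_\chi$ has degree zero. For $\chi$ of
uniformizing type, Proposition \ref{maximal} then gives
\begin{equation}\label{degrees}
\deg E^{1,0}_\chi=g-1,\qquad \deg E^{0,1}_\chi=1-g .
\end{equation}
For $\chi$ of unitary type we have $E_\chi=\calH_\chi$, and one of the outer
terms of \eqref{conj} vanishes. That sequence becomes a horizontal
isomorphism
\begin{equation}\label{shift}
E_\chi^{(p)}\cong\calH_{\sigma\chi}.
\end{equation}

\begin{proposition}\label{semistable}
If $\chi$ is of uniformizing type, then $(E_\chi,\theta_\chi)$ is Higgs
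stable. If $\chi$ does not lie over $\frakp$, then $E_\chi$ is \'etale
trivializable, and hence strongly semistable.
\end{proposition}

\begin{proof}
Since $\theta_\chi$ is nilpotent, an invariant line subbundle lies in its
kernel. In the first case this kernel is $E^{0,1}_\chi$, which has negative
degree. In the second case the whole orbit of $\chi$ is of unitary type, so
\eqref{shift} gives $E_\chi^{(p^k)}\cong E_\chi$ for some $k\geq1$. By Lange
and Stuhler \cite[\S1]{LS}, a bundle with this property becomes trivial on a
finite \'etale cover.
\end{proof}

The last argument is the usual one for bundles destabilized by Frobenius;
compare \cite{JRXY}.

\begin{proposition}\label{unstable}
Let $\chi$ be of unitary type and lie over $\frakp$. Let $m\geq1$ be minimal
such that $\psi=\sigma^m\chi$ is of uniformizing type; thus $m=d-i+1$ for
$\chi\in\{\phi_i,\phi_i^*,\bar\phi_i,\bar\phi_i^*\}$, $2\leq i\leq d$. Then
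$E_\chi^{(p^k)}$ is stable for $0\leq k<m$. Moreover
$E_\chi^{(p^m)}\cong\calH_\psi$, and the Harder--Narasimhan filtration of
this bundle is its Hodge filtration, with slopes $g-1$ and $1-g$.
\end{proposition}

\begin{proof}
Iterating \eqref{shift} gives a horizontal isomorphism
$E_\chi^{(p^m)}\cong\calH_\psi$, and the assertion on filtrations follows
from \eqref{degrees}. Suppose that $k<m$ and that $M\subset E_\chi^{(p^k)}$
is a line subbundle with $\deg M\geq0$. Then $M^{(p^{m-k})}$ is a horizontal
line subbundle of $\calH_\psi$ of nonnegative degree. It maps to zero in
$E^{0,1}_\psi$, so it equals $E^{1,0}_\psi$. Hence $\theta_\psi=0$, contrary
to Proposition \ref{maximal}.
\end{proof}

\end{document}
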